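\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Heavy-traffic single-server queues:\\ short proofs of the transform estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
As the load of a GI/G/1 queue tends to 1, the scaled steady-state waiting time becomes exponential (Kingman, 1961). Boon, Janssen and van Leeuwaarden (2022) bounded the error in this limit for the Laplace transform and all moments, and obtained similar estimates for nearly deterministic queues in a Kingman-type and a Gaussian regime. We give short proofs of all their theorems. For the two exponential limits we use Lindley's equation and a convexity inequality, without contour integrals or renewal theory. This removes a logarithmic factor and gives the exact order of the error. In the Gaussian regime one integration by parts replaces the saddle point method, and no non-lattice assumption is needed.
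\end{abstract}

\section{Introduction and results}\label{sec1}

Heavy-traffic theory began with Kingman's study \cite{K61} of the GI/G/1 queue with load $\rho=1-\alpha$ close to 1. The steady-state waiting time $W$ of this queue satisfies Lindley's equation
\begin{equation}\label{lindley}
W\stackrel{d}{=}(W+Y)^+,\qquad Y=V-U/\rho,
\end{equation}
where $V$ is a service time, $U/\rho$ is an interarrival time, $W,V,U$ are independent, and $x^\pm=\max\{0,\pm x\}$. Throughout, $V,U\ge0$ have mean 1, variances with $\sigma_V^2+\sigma_U^2>0$, and moment generating functions that are finite near the origin. Kingman's theorem says that $\alpha W$ is asymptotically exponential with mean $\frac12(\sigma_V^2+\sigma_U^2)$. Under the assumptions just made, Boon, Janssen and van Leeuwaarden \cite{BJL} proved that the Laplace transform converges, in a full complex neighborhood of the origin, with error $O(\alpha\log(1/\alpha))$. Like Kingman, they start from Pollaczek's contour integral.

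There are two other well-known routes to the exponential limit. The first applies a test function to both sides of \eqref{lindley}. Kingman \cite{K62} and Marshall \cite{Mar} used powers. Hurtado-Lange and Maguluri \cite{HM} use exponentials (see also \cite{BDM} and the tutorial \cite{VJHM}), and their argument is the closest to ours. The error on this route is governed by the idle time $I=(W+Y)^-$. Its mean is $\alpha/\rho$, but one needs its higher moments to be $O(\alpha)$ as well. In \cite{HM,VJHM} this is ensured by assuming bounded steps, which excludes the setting of \cite{BJL}. For general steps, see the bound of K\"ollerstr\"om \cite{Kol}, and the discussion of the difficulty of this term by Braverman and Scully \cite{BS}.

The second route passes through ladder heights and renewal theory. It includes Mogul'skii's overshoot bounds \cite{Mog}, the corrected diffusion approximations for strongly non-lattice walks of Siegmund \cite{Sie} and Blanchet and Glynn \cite{BG}, and the Wasserstein bound of Gaunt and Walton \cite{GW} in terms of ladder moments. An error of order $\alpha$ is thus known in several forms, and we do not claim that order itself as new.

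We take the first route, with an exponential test function that is continued by its tangent line to the left of the origin. The idle time then enters the stationarity equation only through its known mean. The same equation, read at one fixed value of the Laplace variable, bounds the error caused by the continuation.

\subsection{Nearly deterministic queues}

Sigman and Whitt \cite{SW1,SW2} studied the queue in which each service time and each interarrival time is an average of $n$ independent copies. Its waiting time satisfies
\begin{equation}
W_n\stackrel{d}{=}\Bigl(W_n+\frac{Y_1+\dots+Y_n}{n}\Bigr)^+,
\end{equation}
with $Y_1,\dots,Y_n$ independent copies of $Y$ and $\rho=\rho_n$. We write $a_n\asymp b_n$ when $a_n/b_n$ stays between two positive constants. In the Kingman-type regime $1-\rho_n\asymp1/n$, the law of $W_n$ is nearly exponential. In the Gaussian regime $1-\rho_n\asymp1/\sqrt n$, the relevant law is that of $M_\beta$, the all-time maximum of a random walk that starts at 0 and has $N(-\beta,1)$ steps. Error estimates for both regimes were found in \cite{BJL}.

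\subsection{Main results}

Our theorems are numbered as in \cite{BJL}. Fix any $\theta\in(0,1)$. We begin with the classical regime.

\begin{thm}\label{thm1}
Let $\sigma_\alpha^2=\rho(\sigma_V^2+\rho^{-2}\sigma_U^2)$. As $\alpha\downarrow0$,
\begin{equation}
\E[e^{-\alpha sW}]=(1+\sigma_\alpha^2s/2)^{-1}+O(\alpha),
\end{equation}
uniformly for bounded complex $s$ with $\re s\ge-2\theta/\sigma_\alpha^2$.
\end{thm}

The same argument covers nearly deterministic queues in the Kingman-type regime.

\begin{thm}\label{thm2}
Let $1-\rho_n\asymp1/n$ and $\gamma_n=\rho_n(\sigma_V^2+\rho_n^{-2}\sigma_U^2)/(2n(1-\rho_n))$. As $n\to\infty$,
\begin{equation}
\E[e^{-sW_n}]=(1+\gamma_ns)^{-1}+O(1/\sqrt n),
\end{equation}
uniformly for bounded complex $s$ with $\re s\ge-\theta/\gamma_n$.
\end{thm}

In \cite{BJL} these results appear with $\theta=\frac14$ and with errors $O(\alpha\log(1/\alpha))$ and $O(\log n/\sqrt n)$. The orders given here cannot be improved.

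For the Gaussian regime, let $h(\zeta)=\log\E[e^{-\zeta Y}]$, and let $\zeta_{sp}$ be the zero of $h'$ on the negative real axis.

\begin{thm}\label{thm3}
Let $1-\rho_n\asymp1/\sqrt n$, $\sigma_n=h''(\zeta_{sp})^{1/2}$ and $\beta_n=-\zeta_{sp}\sigma_n\sqrt n$. As $n\to\infty$, we have $\sigma_n\asymp1$, $\beta_n\asymp1$ and
\begin{equation}
\E\Bigl[\exp\Bigl(-s\frac{\sqrt n}{\sigma_n}W_n\Bigr)\Bigr]=\E[e^{-sM_{\beta_n}}]+O(1/\sqrt n),
\end{equation}
uniformly for bounded complex $s$ with $\re s\ge-\theta\beta_n$.
\end{thm}

We deduce Theorem~\ref{thm3} from its refinement with error $O(1/n)$, which is stated in Section~\ref{sec5} for transforms (Theorem~\ref{thm4}) and for moments (Theorem~\ref{thm5}). In \cite{BJL} these three results have $\theta=\frac12$ and rest on a non-lattice condition of Cram\'er type, Assumption~6 there. We do not use that condition.

In each theorem the error term is analytic in a fixed disc around $s=0$, so by Cauchy's inequalities its derivatives at 0 have the same order. With $m_k(\beta)=\E[M_\beta^k]$, the three theorems therefore give, for $k=1,2,\dots$,
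\begin{gather}
\E[(\alpha W)^k]=k!\,(\tfrac12\sigma_\alpha^2)^k+O(\alpha),\qquad
\E[W_n^k]=k!\,\gamma_n^k+O(1/\sqrt n),\label{mom}\\
\E[(\sqrt n\,W_n/\sigma_n)^k]=m_k(\beta_n)+O(1/\sqrt n).
\end{gather}

\subsection{Organization of the paper}

Section~\ref{sec2} fixes notation and records a few standard facts. Theorem~\ref{thm1} is proved in Section~\ref{sec3}, in a form that also yields Theorem~\ref{thm2} in Section~\ref{sec4}. Section~\ref{sec5} treats the Gaussian regime, and Section~\ref{sec6} compares the proofs with earlier ones. Two routine computations are placed in the appendices.

\section{Preliminaries}\label{sec2}

We take $\rho\in[\frac12,1)$. Since $|Y|\le V+2U$, there are $\delta>0$ and $A_0<\infty$, independent of $\rho$, with $\E[e^{\delta|Y|}]\le A_0$. Termwise comparison of power series gives
\begin{equation}\label{taylor}
\Bigl|e^{-tx}-\sum_{j=0}^{m-1}\frac{(-tx)^j}{j!}\Bigr|\le|t/\delta|^m\,e^{\delta|x|},\qquad |t|\le\delta,\quad x\in\R,\quad m\ge1.
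\end{equation}

Let $S_0=0,S_1,S_2,\dots$ be a random walk whose generic step $X$ has negative mean, and write
\[
Z=\sup_{k\ge0}S_k,\qquad \Phi(t)=\E[e^{-tX}],\qquad \Omega(t)=\E[e^{-tZ}].
\]
Then $Z$ is distributed as the steady-state waiting time for the step $X$, and $Z\stackrel d=(Z+X)^+$ with $X$ independent of $Z$. From $e^{bZ}\le\sum_ke^{bS_k}$ we get, for $b>0$,
\begin{equation}\label{finite}
\Phi(-b)<1\quad\Longrightarrow\quad\Omega(-b)<\infty.
\end{equation}
Sections~\ref{sec3} and~\ref{sec4} need nothing more.

Section~\ref{sec5} starts, as does \cite{BJL}, from Pollaczek's classical formula. If $b>0$ and $\Phi(-b)<1$, then for $\re s>-b$
\begin{equation}\label{poll}
\log\Omega(s)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}K_{s+b,b}(w)\log\bigl(1-\Phi(w-b)\bigr)\,dw,\qquad
K_{a,b}(w)=\frac1{w-a}-\frac1{w-b}.
\end{equation}
The logarithm under the integral is the principal one, and $\log\Omega$ is the analytic branch that vanishes at 0. Appendix~\ref{appA} recalls the derivation, which makes clear that lattice steps are allowed.

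We also need to locate $\zeta_{sp}$. By \eqref{taylor} with $m=1$, we have $|\E[e^{-\zeta Y}]-1|\le\frac12$ for $|\zeta|\le\delta/(2A_0)$. So $h$ is analytic there, and on a smaller disc each of its derivatives is bounded uniformly in $\rho$. Since $h''(0)=\sigma_V^2+\rho^{-2}\sigma_U^2\asymp1$, we have $h''\asymp1$ on a fixed real interval around 0. As $h'(0)=(1-\rho)/\rho$, the zero $\zeta_{sp}$ exists for $\rho$ near 1, and
\begin{equation}\label{saddle}
-\zeta_{sp}\asymp1-\rho,\qquad h''(\zeta_{sp})\asymp1,\qquad h'''(\zeta_{sp})=O(1).
\end{equation}

\section{Kingman-type result in classical heavy traffic}\label{sec3}

Fix positive constants $v_0$ and $A$, and consider any step $X$ with
\begin{equation}\label{class}
\E[X]=-\mu<0,\qquad \operatorname{Var}X=v\ge v_0,\qquad \E[e^{\delta|X|}]\le A.
\end{equation}
We prove that
\begin{equation}\label{general}
\Omega\Bigl(\frac{2\mu u}{v}\Bigr)=\frac1{1+u}+O(\mu),\qquad\mu\downarrow0,
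\end{equation}
uniformly over all such $X$ and over $u$ in any compact subset of $\re u>-1$. Theorem~\ref{thm1} is the case $X=Y$, $\mu=\alpha/\rho$, $u=\sigma_\alpha^2s/2$.

Put $t=2\mu u/v$, so that $t=O(\mu)$. By \eqref{taylor} with $m=3$,
\begin{equation}\label{denom}
\Phi(t)-1=\mu t+\tfrac12(v+\mu^2)t^2+O(|t|^3)=\mu t\,\bigl(1+u+O(\mu)\bigr).
\end{equation}
For fixed $u\in(-1,0)$ and small $\mu$ this is negative. Hence, by \eqref{finite}, the transform in \eqref{general} exists for small $\mu$, and $\E[Z]<\infty$. Taking means in $Z+X=(Z+X)^+-(Z+X)^-$ now shows that $\E[(Z+X)^-]=\mu$.

Our test function is
\[
f_t(x)=e^{-tx^+}+tx^-=\begin{cases}e^{-tx},&x\ge0,\\ 1-tx,&x<0.\end{cases}
\]
Since $(Z+X)^+\stackrel d=Z$, we have, whenever $\Omega(t)$ exists,
\begin{equation}\label{key}
\E[f_t(Z+X)]=\Omega(t)+\mu t.
\end{equation}

We first use \eqref{key} with $\delta$ in place of $t$. Observe that
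\begin{equation}\label{convex}
f_\delta(z+x)\ge e^{-\delta z}f_\delta(x),\qquad z\ge0,\quad x\in\R.
\end{equation}
For $x\ge0$ this is an equality, and for $x<0$ it says that the convex function $f_\delta$ lies above its tangent at $z$. Thus $\Omega(\delta)+\mu\delta\ge\Omega(\delta)\,\E[f_\delta(X)]$, that is,
\begin{equation}\label{boundary}
\kappa\,\Omega(\delta)\le\mu\delta,\qquad\text{where }\kappa=\E[f_\delta(X)]-1.
\end{equation}
Here $\kappa$ is bounded below by a positive constant when $\mu$ is small. Indeed, $J(y)=e^{-y}-1+y$ is convex, increasing and positive for $y>0$, and the inequalities of Jensen and Cauchy--Schwarz give
\[
\kappa=\mu\delta+\E[J(\delta X^+)]\ge J(\delta\,\E[X^+]),\qquad
2\E[X^+]+\mu=\E|X|\ge\frac{(\E[X^2])^2}{\E|X|^3}\ge\frac{v_0^2\delta^3}{6A}.
\]
So $\Omega(\delta)=O(\mu)$.

We next use \eqref{key} with $t=2\mu u/v$. The difference $e^{-tx}-f_t(x)$ vanishes for $x\ge0$, so by \eqref{taylor} with $m=2$ its modulus is at most $|t/\delta|^2e^{-\delta x}$ for all $x$. Setting $x=Z+X$ and taking expectations, we obtain
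\begin{equation}\label{numer}
\bigl|\Omega(t)(\Phi(t)-1)-\mu t\bigr|\le|t/\delta|^2\,\Omega(\delta)\,\Phi(\delta)=O(\mu|t|^2).
\end{equation}
Insert \eqref{denom} and divide by $\mu t$, the case $t=0$ being trivial. The result is $\Omega(t)(1+u+O(\mu))=1+O(\mu)$. This proves \eqref{general} and Theorem~\ref{thm1}.\qed

\medskip
The bound \eqref{boundary} also shows that the order of the error is exact. Let $I=(Z+X)^-$. Then $P(I>0)\le P(Z=0)\le\Omega(\delta)\le\mu\delta/\kappa$, and so $\E[I^2]\ge\mu^2/P(I>0)\ge\kappa\mu/\delta$. Taking means in $(Z+X)^2=((Z+X)^+)^2+I^2$, as in \cite{K62}, we find
\begin{equation}\label{sharp}
1-\E[2\mu Z/v]=\frac{\E[I^2]-\mu^2}{v}\ge\frac{\mu}{v}\Bigl(\frac\kappa\delta-\mu\Bigr).
\end{equation}
Hence $O(\mu)$ cannot be replaced by $o(\mu)$ for the first moment, and therefore not in \eqref{general} either.

\section{Kingman-type regime for nearly deterministic queues}\label{sec4}

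We apply \eqref{general} to $X=(Y_1+\dots+Y_n)/\sqrt n$. For this step
\[
Z\stackrel d=\sqrt n\,W_n,\qquad \mu=\frac{\sqrt n\,(1-\rho_n)}{\rho_n},\qquad v=\sigma_V^2+\rho_n^{-2}\sigma_U^2,\qquad \frac{2\mu Z}{v}\stackrel d=\frac{W_n}{\gamma_n}.
\]
By \eqref{taylor} with $m=2$ and $t=\mp\delta/\sqrt n$,
\[
\E[e^{\pm\delta X}]=\bigl(\E[e^{\pm\delta Y/\sqrt n}]\bigr)^n\le\Bigl(1+\frac{\mu\delta+A_0}{n}\Bigr)^n\le e^{\mu\delta+A_0}.
\]
So \eqref{class} holds with $A=2e^{\delta+A_0}$ as soon as $\mu\le1$. Whenever $\sqrt n\,(1-\rho_n)\to0$, we therefore have
\begin{equation}
\E[e^{-uW_n/\gamma_n}]=(1+u)^{-1}+O\bigl(\sqrt n\,(1-\rho_n)\bigr),
\end{equation}
uniformly on compact subsets of $\re u>-1$, and this order is exact by \eqref{sharp}. If $1-\rho_n\asymp1/n$, then $\gamma_n\asymp1$, and $u=\gamma_ns$ gives Theorem~\ref{thm2}.\qed

\section{Gaussian regime for nearly deterministic queues}\label{sec5}

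Now let $1-\rho_n\asymp1/\sqrt n$. Following \cite{BJL}, define
\begin{equation}\label{BR}
\varphi_n=-\frac{h'''(\zeta_{sp})}{6\sigma_n^3\sqrt n},\qquad
B_n=\frac{\beta_n}{1+\beta_n\varphi_n},\qquad
R_n(s)=\frac{s}{(1+\beta_n\varphi_n)(1+(s+\beta_n)\varphi_n)}.
\end{equation}
By \eqref{saddle} we have $\sigma_n\asymp1$, $\beta_n\asymp1$ and $\varphi_n=O(1/\sqrt n)$.

\begin{thm}\label{thm4}
As $n\to\infty$, uniformly for bounded complex $s$ with $\re s\ge-\theta\beta_n$,
\begin{equation}
\log\E\Bigl[\exp\Bigl(-s\frac{\sqrt n}{\sigma_n}W_n\Bigr)\Bigr]=\log\E[e^{-R_n(s)M_{B_n}}]+O(1/n).
\end{equation}
\end{thm}

\begin{thm}\label{thm5}
For $k=1,2,\dots$, as $n\to\infty$,
\begin{align}
\E\Bigl[\Bigl(\frac{\sqrt n}{\sigma_n}W_n\Bigr)^k\Bigr]
&=\Bigl(-\frac d{ds}\Bigr)^k\E[e^{-R_n(s)M_{B_n}}]\Big|_{s=0}+O(1/n)\nonumber\\
&=\frac{m_k(B_n)}{(1+\beta_n\varphi_n)^{2k}}+\frac{k(k-1)\varphi_n\,m_{k-1}(B_n)}{(1+\beta_n\varphi_n)^{2k-1}}+O(1/n).\label{mom5}
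\end{align}
\end{thm}

Theorems~\ref{thm4} and~\ref{thm3} are proved together below, and Theorem~\ref{thm5} is read off in Appendix~\ref{appB}. The idea is that, after an integration by parts, the third-order term of $h$ only shifts the two poles of the kernel in \eqref{poll}.

We take $n$ large and drop it as an index. Integrals in $w=iy$ run upward along the imaginary axis. For the Gaussian walk, \eqref{poll} reads
\begin{equation}\label{L}
\log\E[e^{-sM_b}]=L(s+b,b),\qquad L(a,b)=\frac1{2\pi i}\int K_{a,b}(w)\log\bigl(1-e^{(w^2-b^2)/2}\bigr)\,dw.
\end{equation}
By dominated convergence, $L$ is continuously differentiable on $\re a>0$, $b>0$. For the step $(Y_1+\dots+Y_n)/(\sigma\sqrt n)$, formula \eqref{poll} with $b=\beta$ and $a=s+\beta$ reads
\begin{equation}\label{start}
\log\E[e^{-s\sqrt n\,W_n/\sigma}]=\frac1{2\pi i}\int K_{a,\beta}\log(1-G)\,dw,\qquad
G(w)=\bigl(\E[e^{-(\zeta_{sp}+w/(\sigma\sqrt n))Y}]\bigr)^n.
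\end{equation}
It applies because $G(0)=e^{nh(\zeta_{sp})}<1$. Both $a$ and $\beta$ stay in a fixed compact subset of the right half-plane, so $K_{a,\beta}(iy)=O(1/(1+y^2))$.

\paragraph{Expansion of the integrand.}
This is the usual one-term Edgeworth expansion. For $|w|\le T=c\sqrt n$, with $c>0$ small, Taylor's formula gives
\[
nh\Bigl(\zeta_{sp}+\frac w{\sigma\sqrt n}\Bigr)=nh(\zeta_{sp})+\tfrac12w^2-\varphi w^3+O(|w|^4/n).
\]
The left side vanishes at $w=\beta$, so $nh(\zeta_{sp})=-\frac12\beta^2+\varphi\beta^3+O(1/n)=-\frac12B^2+O(1/n)$. Therefore
\[
G=g\,e^\Delta,\qquad g(w)=e^{(w^2-B^2)/2},\qquad \Delta=-\varphi w^3+O\bigl((1+|w|^4)/n\bigr).
\]
Fix $c$ so small that $|\Delta(iy)|\le1+y^2/4$ for $|y|\le T$. Since $|g(iy)|\le e^{-y^2/2}$, $|e^\Delta-1-\Delta|\le|\Delta|^2e^{|\Delta|}$ and $|\Delta|^2=O((1+y^8)/n)$, it follows that
\begin{equation}\label{edge}
|G|\le e^{1-y^2/4},\qquad G=g-\varphi w^3g+O(1/n),\qquad |y|\le T.
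\end{equation}
On the whole axis, $|G|\le G(0)$ and $|g|\le g(0)$, and both bounds stay below a constant less than 1. Put $\ell=\log(1-g)$, so that $\ell'=-wg/(1-g)$. Then
\begin{equation}\label{logexp}
\log(1-G)=\ell-\varphi w^2\ell'+O(1/n)+O(|G|)\,\mathbf 1_{\{|y|>T\}},\qquad y\in\R.
\end{equation}
For $|y|\le T$ this follows from \eqref{edge} and $\log(1-G)=\ell-(G-g)/(1-g)+O(|G-g|^2)$. For $|y|>T$ it holds because $\log(1-G)=O(|G|)$, while $\ell$ and $w^2\ell'$ are exponentially small in $n$. We check below that
\begin{equation}\label{tail}
\int_{|y|>T}\frac{|G(iy)|}{y^2}\,dy=O(1/n).
\end{equation}

\paragraph{Integration by parts.}
Insert \eqref{logexp} in \eqref{start}, use \eqref{tail}, and integrate by parts. There are no boundary terms, since $\ell(iy)=O(e^{-y^2/2})$. We get
\begin{equation}\label{parts}
\log\E[e^{-s\sqrt n\,W_n/\sigma}]=\frac1{2\pi i}\int\bigl(K_{a,\beta}+\varphi\,(w^2K_{a,\beta})'\bigr)\,\ell\,dw+O(1/n).
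\end{equation}
Write $a^*=a/(1+\varphi a)=a-\varphi a^2+O(1/n)$. Uniformly on the imaginary axis,
\[
\frac1{w-a}+\varphi\Bigl(\frac{w^2}{w-a}\Bigr)'=\varphi+\frac1{w-a}-\frac{\varphi a^2}{(w-a)^2}=\varphi+\frac1{w-a^*}+O(1/n).
\]
Subtracting the same relation for $\beta$, we see that the kernel in \eqref{parts} is $K_{a^*,\beta^*}+O(1/n)$. By \eqref{BR}, $\beta^*=B$ and $a^*=R(s)+B$. So the right side of \eqref{parts} is $L(R(s)+B,B)+O(1/n)$, which by \eqref{L} is Theorem~\ref{thm4}. Moreover $L(a^*,\beta^*)=L(a,\beta)+O(|\varphi|)$ with $L(a,\beta)$ bounded, and exponentiating gives Theorem~\ref{thm3}.

\paragraph{The tail.}
It remains to prove \eqref{tail}, which takes the place of Assumption~6 of \cite{BJL}. (For Theorem~\ref{thm3} alone the bound $|G|\le1$ suffices.) We use a positivity argument that is usually attributed to Wiener; see \cite{Sha}.

We have $G(iy)=G(0)\chi(y)^n$, where $\chi$ is the characteristic function of $-Y/(\sigma\sqrt n)$ under the law tilted by $e^{-\zeta_{sp}Y}$. So $p=|\chi|^{2\lfloor n/2\rfloor}$ is the characteristic function of some random variable $\xi$, and $|G(iy)|\le p(y)$. For $|y|\le T$ we have $p(y)\le|G(iy)/G(0)|^{1/2}=O(e^{-y^2/8})$ by \eqref{edge}. The triangle function $\Lambda(y)=(1-|y|/T)^+$ has a non-negative Fourier transform $\hat\Lambda$. Hence, for every integer $j$,
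\[
\int p(y)\Lambda(y-jT)\,dy=\E[e^{ijT\xi}\hat\Lambda(\xi)]\le\E[\hat\Lambda(\xi)]=\int p(y)\Lambda(y)\,dy=O(1).
\]
The translates $\Lambda(y-jT)$ sum to 1, and on the support of the $j$th one, $|y|>T$ implies $|y|\ge(1+|j|)T/3$. The integral in \eqref{tail} is therefore $O\bigl(T^{-2}\sum_j(1+|j|)^{-2}\bigr)=O(1/n)$.\qed

\medskip
The proof gives Theorem~\ref{thm3} with error $O(|\varphi_n|+1/n)$. If $V$ and $U$ have equal third cumulants, then $h'''(0)=O(1-\rho_n)$, so $\varphi_n=O(1/n)$ and the error is $O(1/n)$. This recovers the final observation of \cite[Appendix~B]{BJL}.

\section{Conclusions}\label{sec6}

Both Kingman-type theorems follow from the identity \eqref{key}, used twice, and the tangent inequality \eqref{convex}. Compared with \cite{BJL}, this dispenses with Pollaczek's formula, the choice and splitting of a contour, the control of complex logarithms, and a second expansion for nearly deterministic queues. Compared with \cite{HM,VJHM}, it needs no bounded steps, and \eqref{boundary} supplies the boundary estimate without truncation, ladder heights or overshoot bounds.

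In the Gaussian regime we keep Pollaczek's formula, as well as the parameters $B_n$ and $R_n$ discovered in \cite{BJL}. The contour remains a straight line, so the implicit change of variable and its Lagrange series are not needed, and a single computation gives both the estimate and its refinement. Lattice distributions are included. In particular, the theorems now cover the two-point distributions in Example~4 of \cite{BJL}, for which the accuracy of the Gaussian approximations had been observed numerically.

\appendix

\section{Pollaczek's formula for arbitrary steps}\label{appA}

Spitzer's identity \cite{Spi} states that, for any random walk with negative drift and $\re s\ge0$,
\[
\Omega(s)=\exp\Bigl\{-\sum_{k\ge1}\frac1k\,\E[1-e^{-sS_k^+}]\Bigr\}.
\]
Closing the contour to the right for $x>0$, and to the left for $x\le0$, shows that
\[
1-e^{-sx^+}=\frac1{2\pi i}\int_{-i\infty}^{i\infty}K_{s+b,b}(w)\,e^{-(w-b)x}\,dw.
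\]
Put $x=S_k$, take expectations, and use $-\sum_k\Phi(w-b)^k/k=\log(1-\Phi(w-b))$. Fubini's theorem applies because the kernel is integrable and $\E|e^{-(w-b)S_k}|=\Phi(-b)^k$. This gives \eqref{poll} for $\re s\ge0$. The formula extends to $\re s>-b$, where the integral is analytic, and so is $\Omega$ by \eqref{finite}.

\section{Proof of Theorem~\ref{thm5}}\label{appB}

Let $F(r)=\E[e^{-rM_B}]$ and $D=1+\beta\varphi$. By \eqref{L}, $F$ is analytic and bounded on a fixed disc around 0, uniformly in $n$. By \eqref{BR}, $R(s)=s/D^2-\varphi s^2/D^3+O(1/n)$. On a smaller fixed disc, Theorem~\ref{thm4} and Taylor's formula therefore give
\[
\E[e^{-s\sqrt n\,W_n/\sigma}]=F(R(s))+O(1/n)=F\Bigl(\frac s{D^2}\Bigr)-\frac{\varphi s^2}{D^3}\,F'\Bigl(\frac s{D^2}\Bigr)+O(1/n).
\]
Apply $(-d/ds)^k$ at $s=0$. The errors remain $O(1/n)$ by Cauchy's inequalities, and $F^{(j)}(0)=(-1)^jm_j(B)$. This yields both lines of \eqref{mom5}.\qed

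\end{document}
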